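\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capelli}{cap}
\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\title[Invariant additive subgroups in rings]{Invariant additive subgroups in rings beyond full noncentrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16N60, 16W10. Secondary 16W20, 17B60}
\keywords{Lie ideals, invariant subgroups, square-zero elements, commutators}

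\begin{document}

\begin{abstract}
Let $R$ be a ring in which commutators are sums of square-zero elements and proper ideals lie in non-exceptional prime ideals. We show that every additive subgroup invariant under the inner automorphisms induced by square-zero elements is an $[R,R]$-submodule. This extends a theorem of Gardella, Lee and Thiel from subspaces of algebras to additive subgroups of rings.

If moreover no nonzero quotient of $R$ satisfies the standard identity of degree four, we describe all $[R,R]$-submodules, fully noncentral or not, in terms of two-sided ideals. We also show that every Lie ideal in a unital $C^*$-algebra without characters is related to a unique two-sided ideal.
\end{abstract}

\maketitle

\section{Introduction}

An additive subgroup $V$ of an associative ring $R$ is a \emph{Lie ideal} if $[R,V]\subseteq V$, and an \emph{$[R,R]$-submodule} if $[[R,R],V]\subseteq V$. Herstein \cite{Her69} described such subgroups in simple rings, and Lanski and Montgomery \cite{LM72} treated prime rings. Their results leave out the \emph{exceptional} prime rings, which are those of characteristic~$2$ satisfying the standard identity~$s_4$. A parallel line of work, by Amitsur \cite{Ami56}, Chuang \cite{Chu87,Chu99} and Lanski \cite{Lan89}, finds Lie ideals inside subgroups that are invariant under inner automorphisms, again for simple or prime rings.

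\medskip

Gardella, Lee and Thiel \cite{GLT} went beyond prime rings. A subset of $R$ is \emph{full} if it generates $R$ as an ideal, and $V$ is \emph{fully noncentral} if $[R,V]$ is full. Their main result \cite[Theorem~B]{GLT} is the equivalence of (1)--(5) below when $R$ is an algebra over a field with at least three elements and $V$ is a fully noncentral subspace. We remove the field and the linear structure. For the passage from invariance to the Lie structure, we remove full noncentrality as well.

\begin{thmIntro}\label{thmA}
Let $R$ be a ring in which each commutator is a sum of square-zero elements, and each proper ideal lies in a non-exceptional prime ideal. For an additive subgroup $V\subseteq R$, consider the following conditions:
\begin{enumerate}
\item $V$ is invariant under all inner automorphisms.
\item $(1+x)V(1-x)\subseteq V$ whenever $x^2=0$.
\item $[R,R]\subseteq V$.
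\item $V$ is a Lie ideal.
\item $V$ is an $[R,R]$-submodule.
\end{enumerate}
Then (2) implies (5). If $V$ is fully noncentral, then all five are equivalent.
\end{thmIntro}

If $R=2R$, then one gets (5) from (2) by comparing $x$ with $-x$. The difficulty lies at the prime~$2$, where \cite{GLT} rescales by an element of the field.

Without full noncentrality, condition (3) has to be replaced. Following \cite{BKS08}, we say that $V$ is \emph{related to} an ideal $J$ if $[R,J]\subseteq V$ and $[R,V]\subseteq J$.

\begin{dfnIntro}
A prime ideal $P\subseteq R$ is \emph{ample} if $R/P$ does not satisfy $s_4$. The ring $R$ is \emph{ample} if each proper ideal lies in an ample prime ideal.
\end{dfnIntro}

Thus a unital ring is ample if and only if each simple quotient has dimension greater than four over its center. As in \cite{GLT}, we write $N_2(R)$ for the set of square-zero elements, and $FN_2(R):=\{yz : y,z\in R,\ zy=0\}$.

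\begin{thmIntro}\label{thmC}
Let $R$ be an ample ring, let $V\subseteq R$ be any additive subgroup, and let $I$ be the ideal generated by $[R,V]$. The following are equivalent:
\begin{enumerate}
\item $V$ is an $[R,R]$-submodule.
\item $[R,I]\subseteq V$.
\item $V$ is related to an ideal.
\end{enumerate}
If each commutator is a sum of square-zero elements, then they are equivalent to:
\begin{enumerate}
\item[(4)] $(1+x)V(1-x)\subseteq V$ for all $x\in FN_2(R)$.
\end{enumerate}
\end{thmIntro}

For Lie ideals, quotients of degree two are harmless outside characteristic~$2$.

\begin{thmIntro}\label{thmD}
Let $R$ be a ring in which $[R,R]$ is full and each proper ideal lies in a non-exceptional prime ideal. Let $L$ be a Lie ideal, and let $I$ be the ideal generated by $[R,L]$. Then $[R,I]=[R,[R,L]]$, and so $L$ is related to $I$. If $R$ is unital, then $L$ is related to no other ideal.
\end{thmIntro}

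This applies to all unital $C^*$-algebras without characters; see Corollary~\ref{cor:Cstar}. Thiel \cite{Thi24} treated those that are properly infinite or have real rank zero, and semiprime Lie ideals were described in \cite{GKT25}. Section~\ref{sec:sharp} shows that the hypotheses of Theorem~\ref{thmA} cannot be dropped, and that `ample' cannot be weakened to `non-exceptional' in Theorem~\ref{thmC}.

\medskip

The proofs take place in the ring of elementary operators, where we compare the subrings generated by inner derivations and by inner automorphisms. For inner derivations, this point of view was developed by Shulman and Shulman \cite{SS08}; see also \cite{BS12}. We make repeated use of the flip involution, which Lee \cite{Lee25} applied to prime rings. Eliminating terms with Capelli polynomials is a standard device from the theory of polynomial and functional identities, and testing fullness in prime quotients is the method of \cite{GLT}.

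\section{Elementary operators and Lie ideals}

In this section, we fix notation, collect known results, and prove Theorem~\ref{thmD}.

\medskip

Rings need not be unital. We write $Y^+$ and $\langle Y\rangle$ for the additive subgroup and the ideal generated by $Y$. Products and commutators of subgroups denote additive spans. Throughout, $\g:=[R,R]$, and $R^1:=\ZZ\oplus R$ is $R$ with a new unit adjoined.

The ring $E=E(R):=R^1\otimes_\ZZ(R^1)^{\mathrm{op}}$ acts on $R$ and $R^1$ by $(a\otimes b)v=avb$. It has the involution $(a\otimes b)^*=b\otimes a$. Set
\[
\lambda_a:=a\otimes1,\quad \rho_a:=1\otimes a,\quad d(a):=\lambda_a-\rho_a,\quad Q_a:=a\otimes a,
\]
\[
\Delta:=d(R),\qquad H=H(R):=\Delta E\Delta,\qquad F_n=F_n(R):=\sum_{j=1}^n d(\g)^j.
\]
Then $d(a)^*=-d(a)$ and $d(\g)\subseteq\Delta^2\subseteq H$. For every subgroup $V\subseteq R$, we have
\begin{equation}\label{eq:HV}
HV=\big[R,\langle[R,V]\rangle\big].
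\end{equation}
For an ideal $J$, let $E_J:=E\lambda_J+E\rho_J$, which is the kernel of $E(R)\to E(R/J)$. For a subring $A$, we use $E(A)$, $H(A)$ and $F_n(A)$ also for their images in $E$.

Each statement in the next lemma has a mirror image obtained by applying $*$, which we use without comment.

\begin{lma}\label{lma:basic}
Let $J$ be an ideal and $L$ an additive subgroup of a ring $R$.
\begin{enumerate}
\item An element $\sum_i a_i\otimes b_i$ belongs to $E\Delta$ if and only if $\sum_i a_ib_i=0$.
\item We have $E_J\Delta\subseteq Ed(J)$ and $d(L+L^2)\subseteq Ed(L)$.
\item We have $2E\cap E\Delta=2E\Delta$ and $E_{J^2}\cap E\Delta\subseteq E_J\Delta$.
\item If $q\in H$, then $q+q^*\in\Delta^2$.
\item We have $d(\g)H+Hd(\g)\subseteq\Delta^2+\Delta^3+\Delta^4$.
\end{enumerate}
\end{lma}
\begin{proof}
Elements of $E\Delta$ annihilate $1$. Conversely, if $\sum_i a_ib_i=0$, then
$\sum_i a_i\otimes b_i=-\sum_i\lambda_{a_i}d(b_i)$. This formula and the Leibniz rule
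$d(ab)=\lambda_ad(b)+\rho_bd(a)$ give (1)--(3).

(4) Write $q=\sum_i a_i\otimes b_i$. By (1), $\sum_i a_ib_i=\sum_i b_ia_i=0$. Since
\begin{equation}\label{eq:dd}
d(a)d(b)=ab\otimes1+1\otimes ba-a\otimes b-b\otimes a,
\end{equation}
we get $q+q^*=-\sum_i d(a_i)d(b_i)$.

(5) Let $\delta,\eta\in\Delta$ and $q\in H$. By (4),
\[
\delta\circ q:=\delta q+q\delta=\big(\delta q+(\delta q)^*\big)+(q+q^*)\delta\in\Delta^2+\Delta^3.
\]
Hence $[\delta,\eta]q=\delta\circ(\eta q)-\eta(\delta\circ q)$ lies in $\Delta^2+\Delta^3+\Delta^4$. Now apply $*$.
\end{proof}

We need the following results from \cite[Lemma~3.2, Corollaries~4.5, 4.7 and~6.4]{GLT}.

\begin{thm}\label{thm:GLT}
Let $R$ be a ring. In (2) and (3), assume that each proper ideal lies in a non-exceptional prime ideal.
\begin{enumerate}
\item Every Lie ideal $L$ satisfies $\langle[L,L]\rangle\subseteq L+L^2$.
\item Every fully noncentral $\g$-submodule contains $\g$.
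\item If $\g$ is full, then $R=\g^2$ and $\g=[\g,\g]$. If also $\g\subseteq N_2(R)^+$, then $\g=FN_2(R)^+$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Theorem~\ref{thm:GLT}(3) and Lemma~\ref{lma:basic}(2) give $\Delta\subseteq Ed([\g,\g])\subseteq E\Delta d(\g)$. With Lemma~\ref{lma:basic}(5), we obtain
\begin{equation}\label{eq:Hidem}
H=Hd(\g)=H^2=\Delta^2+\Delta^3+\Delta^4.
\end{equation}
Thus $[R,I]=HL=[R,[R,L]]$.

Let $L$ be related to $J$. Then $I\subseteq J$. Since $\Delta\subseteq d(\g)E$, we have
$[R,J]=[\g,J]\subseteq[R,[R,J]]\subseteq I$. The identity $[r,s]j=[r,sj]-s[r,j]$ gives $\g J\subseteq I$, and hence $RJ\subseteq I$. If $R$ is unital, then $J=I$.
\end{proof}

\begin{cor}\label{cor:Cstar}
Every Lie ideal $L$ in a unital $C^*$-algebra $A$ without characters is related to a unique two-sided ideal $I$. If $A$ has no tracial states, then $[A,L]=[A,I]$.
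\end{cor}
\begin{proof}
No simple quotient of $A$ is commutative, so Theorem~\ref{thmD} applies. If there are no tracial states, then $A=[A,A]$ by \cite{Pop02}, and thus $[A,L]=[A,[A,L]]$.
\end{proof}

We turn to prime rings; see \cite[Chapter~7]{Bre14} for the theorems of Martindale and Posner used below. Nonzero square-zero elements of a prime ring are noncentral. If a prime ring does not satisfy $s_4$, then its nonzero ideals are noncentral, and are prime rings not satisfying $s_4$. By Levitzki's lemma \cite[Lemma~1.1]{Her69}, a prime ring has no nonzero, nil one-sided ideal of bounded index. The Capelli polynomial is
\[
\capelli(v_0,\dots,v_n;r_1,\dots,r_n):=\sum_\sigma\operatorname{sign}(\sigma)\,v_{\sigma(0)}r_1v_{\sigma(1)}\cdots r_nv_{\sigma(n)}.
\]

\begin{lma}\label{lma:prime}
Let $S$ be a prime ring that does not satisfy $s_4$.
\begin{enumerate}
\item If $K$ and $L$ are noncentral Lie ideals, then so is $[K,L]$.
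\item If $L$ is a noncentral Lie ideal, then every noncentral subgroup $U$ with $[L,U]\subseteq U$ contains a noncentral Lie ideal.
\item If a map $v\mapsto a_1vb_1+a_2vb_2$, with $a_i,b_i\in S$, vanishes on $[S,S]$, then it vanishes on $S$. In particular, $a[S,S]b\neq0$ for $a,b\neq0$.
\item There are $a,c\in[S,S]$ and $r_i\in S$ with $\capelli(1,v_1,\dots,v_n;r_1,\dots,r_n)\neq0$ for
\[
(v_1,\dots,v_n)=(a,\ c,\ a^2,\ c^2,\ ac+ca).
\]
If $2S=0$, the same is true for $([a,c],[a,c^2],[a^2,c],[a^2,c^2])$.
\end{enumerate}
\end{lma}
\begin{proof}
Statements (1) and (2) are \cite[Lemma~7 and Theorem~13]{LM72}.

(3) Let $C$ be the extended centroid. If the map is nonzero, we rewrite it with at most two terms, with $0\neq a_i\in SC$ and with $C$-independent $b_i$. We have $\sum_i(a_ir)sb_i=\sum_i a_is(rb_i)$ for all $r,s\in S$, so Martindale's lemma gives $a_iS\subseteq\sum_jCa_j$. Then $S$ acts faithfully on a space of dimension at most two, and satisfies $s_4$.

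(4) Substituting sums of two commutators of variables for $a$ and $c$, we obtain a polynomial $f$ over $\ZZ$. Let $\FF$ be a field of the same characteristic as $S$, let $m\geq3$, and take $a=e_{12}+e_{23}$ and $c=e_{12}+e_{31}$ in $M_m(\FF)$. The two lists become
\[
(a,\ c,\ e_{13},\ e_{32},\ e_{21}+e_{13}+e_{32}),\qquad
(e_{21}-e_{13}-e_{32},\ e_{22}-e_{33},\ e_{11}-e_{33},\ e_{12}).
\]
In the stated characteristics, each list together with $1$ is linearly independent. On independent matrices, the Capelli polynomial is nonzero for suitable $r_i$. So $f$ is not an identity of $M_m(\FF)$. If $f$ vanished on $S$, then by Posner's theorem $S$ would have the same identities as some $M_m(\FF)$, necessarily with $m\geq3$. This is a contradiction.
\end{proof}

\section{Rings where proper ideals are contained in ample prime ideals}

In this section, we show that for an ample ring, $H$ is generated as a ring by $d(\g)$; see Theorem~\ref{thm:Lie}. The main step holds in every ring, and we will need it in that generality.

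\medskip

Call a Lie ideal \emph{large} if it is noncentral modulo every ample prime ideal. An ideal is large precisely when it lies in no ample prime ideal. By Lemma~\ref{lma:prime}(1), the commutator of two large Lie ideals is large.

\begin{prp}\label{prp:local}
Let $R$ be a ring. Set $\varepsilon:=1$ if $2R=0$, and $\varepsilon:=4$ otherwise. Then there is a large ideal $K$ with $\varepsilon^4H(K)\subseteq F_{16}$.
\end{prp}
\begin{proof}
\emph{Step 1: An auxiliary module.}
Let $N:=R\otimes_\ZZ(R/\g)$, with $E$ acting on the first factor, and write $\bar b$ for the class of $b$ in $R/\g$. Define $\Theta\colon E\to N$ by $\Theta(a\otimes b)=a\otimes\bar b$ for $a,b\in R$, and by $\Theta=0$ on $R^1\otimes1+1\otimes R^1$. For $r\in R$, define
\[
\psi_r\colon N\to E/F_4,\qquad \psi_r(a\otimes\bar b):=d([r,a])d(b)+F_4.
\]
The map $[d(r),\cdot]$ preserves $F_4$. The derivation rule and \eqref{eq:dd} give
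\[
\psi_r(d(s)n)=[d(r),\psi_s(n)],\qquad \psi_r(\Theta(w))=-[d(r),w]+F_4
\]
for $r,s\in R$, $n\in N$ and $w\in\Delta^2$. Therefore $N_0:=\bigcap_r\ker\psi_r$ is stable under $\Delta$ and contains $M:=\Theta(\Delta^2\cap F_4)$. By Lemma~\ref{lma:basic}(5), the $E$-submodule $B:=E\Delta d(\g)M$ satisfies
\begin{equation}\label{eq:B}
\Delta B\subseteq N_0.
\end{equation}
Set $\g':=[\g,\g]$ and $K_0:=\langle[\g',\g']\rangle$. This ideal is large and lies in $\g'+\g'^2$. By Lemma~\ref{lma:basic}(2), $E_{K_0}\Delta\subseteq Ed(\g')\subseteq E\Delta d(\g)$. Hence
\begin{equation}\label{eq:K0}
E_{K_0}\Delta M\subseteq B.
\end{equation}

\emph{Step 2: There is a large ideal $I$ with $\varepsilon\, d([R,[R,I]])d(I)\subseteq F_4$.}
For $a_1,\dots,a_4\in\g$, let $q:=d(a_1)\cdots d(a_4)$. By Lemma~\ref{lma:basic}(4), $\Theta(q+q^*)$ belongs to $M$. It equals
\[
\Phi(a_1,\dots,a_4):=\sum_{i<j}(a_ia_j+a_ja_i)\otimes\overline{a_ka_l}-\sum_i a_i\otimes\overline{a_ja_ka_l+a_la_ka_j},
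\]
where in each summand the remaining indices are taken in increasing order.

If $\varepsilon=4$, consider $\Phi(a,a,c,c)$ for $a,c\in\g$. If $2R=0$, then squaring is additive modulo $\g$, and $(rs)^2-(sr)^2\in\g$. So $\g$ is closed under squaring, and we consider $\Phi(a,a^2,c,c^2)$ instead, for which the second sum vanishes. In both cases the result has the form
\[
\sum_{i=1}^n v_i\otimes t_i,\qquad t_n=\varepsilon\,\overline{ac},
\]
where $(v_1,\dots,v_n)$ is the corresponding list from Lemma~\ref{lma:prime}(4).

Fix an ample prime ideal $P$. Choose $a,c\in\g$ and $r=(r_1,\dots,r_n)$ such that $f:=\capelli(1,v_1,\dots,v_n;r)\notin P$. Given any $a',c'\in\g$, replace $a,c$ by $a+\xi a'$ and $c+\xi c'$, where $\xi$ is a central indeterminate. As $\Phi$ is multiadditive, $\sum_i v_i(\xi)\otimes t_i(\xi)\in M[\xi]$. The operator
\[
v\mapsto\capelli(1,v_1(\xi),\dots,v_{n-1}(\xi),v;r)
\]
annihilates $1,v_1(\xi),\dots,v_{n-1}(\xi)$. In particular, it is given by an element of $(E\Delta)[\xi]$. So \eqref{eq:K0} yields
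\[
K_0f(\xi)\otimes t_n(\xi)\subseteq B[\xi].
\]
Write $t_n(\xi)=\tau_0+\tau_1\xi+\tau_2\xi^2$, where $\tau_2=\varepsilon\,\overline{a'c'}$. Set $I_P:=\langle K_0f\rangle$. The constant coefficient gives $I_P\otimes\tau_0\subseteq B$. Multiplying the next two coefficients on the left by $I_P$ and $I_P^2$, we successively get $I_P^2\otimes\tau_1\subseteq B$ and $I_P^3\otimes\tau_2\subseteq B$.

The ideal $I_P$ does not depend on $a',c'$ and is not contained in $P$. Thus $I:=\sum_PI_P^3$ is large. Since $I\subseteq K_0\subseteq\g+\g^2$, we have $\varepsilon\, b\otimes\overline{b'}\in B$ for all $b,b'\in I$. Now \eqref{eq:B} completes the step.

\emph{Step 3.}
Set $\h:=[I,[I,I]]$. Moving $d(I)$ to the left and using $[\h,I]\subseteq\h$, we get $\varepsilon\, d(\h)^jd(I)\subseteq F_4\,d(\h)^{j-1}$ for $j\geq1$. Hence $\varepsilon^4d(\h)^4d(I)^i\subseteq F_{16}$ for $i\leq4$. Lemma~\ref{lma:basic}(5), applied to the ring $I$, then gives
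\[
\varepsilon^4d(\h)^6E(I)d(I)\subseteq\varepsilon^4d(\h)^5H(I)\subseteq F_{16}.
\]
Let $L$ be spanned by the iterated commutators of six elements of $\h$. The ideal $K:=\langle[L,L]\rangle$ is large, and $K\subseteq L+L^2\subseteq I$. So $d(K)\subseteq d(L)E(I)\subseteq d(\h)^6E(I)$, and the result follows.
\end{proof}

Quotients of ample rings are ample. In an ample ring, all prime ideals are ample, the only large ideal is the ring itself, $\g$ is full, and \eqref{eq:Hidem} holds.

\begin{lma}\label{lma:mod2}
Let $R$ be a ring such that $R/2R$ is ample. Let $D\subseteq\Delta E\cap E\Delta$ be a subring whose image in $E(R/2R)$ contains $H(R/2R)$. Then $H\subseteq D+2^nH$ for all~$n$.
\end{lma}
\begin{proof}
Each element of $H$ differs from an element of $D$ by some $\alpha\in2E\cap\Delta E\cap E\Delta$. By Lemma~\ref{lma:basic}(3), $\alpha\in2\Delta E\cap2E\Delta$. Therefore $H^2\subseteq D+2H$.

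Theorem~\ref{thm:GLT}(3) gives $R=[\g,\g]^2+2R$, so
$\Delta\subseteq d([\g,\g])E+2\Delta\subseteq H^2E+2\Delta$. Thus $H\subseteq H^2+2H\subseteq D+2H$, and we iterate.
\end{proof}

\begin{thm}\label{thm:Lie}
If $R$ is ample, then $H$ is the subring of $E$ generated by $d(\g)$.
\end{thm}
\begin{proof}
Let $D\subseteq H$ be this subring. Proposition~\ref{prp:local} for $R/2R$ shows that Lemma~\ref{lma:mod2} applies. The same proposition for $R$ gives $2^8H\subseteq D$.
\end{proof}

\section{Square-zero elements in characteristic two}

In this section, we show that in an ample ring of characteristic~$2$ with enough square-zero elements, every operator in $H$ can be built from inner automorphisms; see Proposition~\ref{prp:char2}. Since square-zero elements need not lift from quotients, we work with families of them.

\begin{dfn}
For $x\in N_2(R)$, set $R_x:=\ZZ x+xRx$. Given $X\subseteq N_2(R)$, a subset $Y\subseteq X$ is \emph{closed} if $R_y\subseteq Y$ and $(1+u)y(1-u)\in Y$ for all $y\in Y$ and $u\in X$. We call $X$ \emph{admissible} if it is closed in itself and $\g\subseteq X^+$. In that case, $D=D(X)$ denotes the subring of $E$ generated by the elements
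\[
T_x:=(1+x)\otimes(1-x)-1\otimes1=d(x)-Q_x,\qquad x\in X.
\]
Further, $J(X)$ denotes the largest ideal $J$ of $R$ with $\Delta E_J\Delta\subseteq D$.
\end{dfn}

Admissibility passes to quotients. Since $T_x^*=T_{-x}$, we have $D=D^*$, and Lemma~\ref{lma:basic}(1) gives $D\subseteq\Delta E\cap E\Delta$. If $Y$ is closed, then $DY^+\subseteq Y^+$. Moreover,
\begin{equation}\label{eq:sym}
y\otimes z+z\otimes y=T_y+T_z-T_{y+z}\in D\qquad(x\in X,\ y,z\in R_x).
\end{equation}

\emph{For the rest of this section, $R$ is ample, $2R=0$, and $X$ is admissible.} By Lemma~\ref{lma:prime}(3), if $P$ is a prime ideal and $a,b\notin P$, then $azb\notin P$ for some $z\in X$.

\begin{lma}\label{lma:chain}
Let $P$ be a prime ideal, and let $I\nsubseteq P$ be an ideal. Let $U_0\subseteq U_1\subseteq\cdots$ be subgroups with $[[R,I],U_j]\subseteq U_{j+1}$ and $[R,U_0]\nsubseteq P$. Then some $U_j$ contains $[R,I']$ for an ideal $I'\nsubseteq P$.
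\end{lma}
\begin{proof}
Set $\h:=[R,I]$ and $U:=\bigcup_jU_j$. By Lemma~\ref{lma:prime}(1) and~(2), the image of $[\h,U]\subseteq\h\cap U$ in $R/P$ contains a noncentral Lie ideal. By Lemma~\ref{lma:prime}(1) again, there are $j$ and $w_1,\dots,w_5\in\h\cap U_j$ such that $v:=[w_1,[w_2,[w_3,[w_4,w_5]]]]$ satisfies $I':=\langle[R,[\g,v]]\rangle\nsubseteq P$. We have
\[
[R,I']=Hd(\g)v\subseteq(\Delta^2+\Delta^3+\Delta^4)v.
\]
Applying at most four inner derivations to $v$ gives a sum of commutators of five elements of $\h$, in each of which some $w_i$ is unchanged. These lie in $U_{j+4}$.
\end{proof}

\begin{lma}\label{lma:closed}
Let $P$ be a prime ideal, and let $Y\subseteq X$ be closed with $Y\nsubseteq P$. Then $[R,I]\subseteq Y^+$ for some ideal $I\nsubseteq P$.
\end{lma}
\begin{proof}
Call a closed set \emph{good} if it satisfies the conclusion. For any closed set $Y$, the following sets are closed as well:
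\[
Y^\flat:=\bigcup_{y\in Y}yRy,\qquad Y^\sharp:=Y\cup\bigcup_{y\in Y,\,u\in X}R_{uyu}.
\]
Since $d(u)=T_u+Q_u$, we have $[\g,Y^+]\subseteq(Y^\sharp)^+$. By Lemma~\ref{lma:chain}, finitely many applications of $\sharp$ turn the given set into a good one. So it suffices to show that a closed set $Y$ is good whenever $Y^\sharp$ is. This follows from Claims~1 and~3.

Claim 1: \emph{If $Y$ is good, then so is $Y^\flat$.}
The subgroup $(Y^\flat)^+$ is noncentral modulo $P$. It is stable under $T_y$ and $Q_y$ for $y\in Y$, hence under $d(Y^+)$. Apply Lemma~\ref{lma:chain} to the constant sequence.

Claim 2: \emph{Let $y\in Y$, $u\in X$, $m\in yRy$ and $w:=uyu$. Then $wmw\in U:=Y^+$.}
Set $m':=yum+muy\in yRy$. We compute
\begin{align*}
T_yT_um&=m'+[y,umu]+yumuy,\\
T_um'&=[w,m]+[y,umu]+(wmu+umw).
\end{align*}
The first line gives $[y,umu]\in U$. The second line and \eqref{eq:sym} then give $[w,m]\in U$. Thus $wmw=T_wm+[w,m]\in U$.

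Claim 3: \emph{There is $k$ such that applying $\flat$ to $Y^\sharp$ exactly $k+2$ times gives a subset of $U$.}
Let $w=uyu$ as above, and let $a,r,s\in R$. Apply Claim~2 with $uau$ in place of $u$ and with $m=yu\,rws\,uy$. We get $u(bwc)u\in U$, where $b:=awawr$ and $c:=swawa$. By \eqref{eq:sym},
\[
u(bwc+cwb)u=(ubu\otimes ucu+ucu\otimes ubu)y\in U.
\]
Since $cwb=s(wa)^4wr$, the ideal $K:=\sum_aR(wa)^4wR$ satisfies $uKu\subseteq U$. Also, $(wa)^6\in K$ for all $a\in R$.

There is an absolute constant $k$ with the following property: in any ring, if $(w_0a)^6=0$ for all $a$, and $w_{i+1}=w_ia_iw_i$, then $w_k=0$. Indeed, consider the universal ring generated by $w_0,a_0,a_1,\dots$ subject to all relations $(w_0a)^6=0$. By Levitzki's lemma, $w_0$ lies in its prime radical. So $w_0$ is strongly nilpotent, and the sequence $(w_i)$ in that ring reaches zero.

Now let $w_0\in Y^\sharp$ and $w_{i+1}\in w_iRw_i$. If $w_0\in Y$, then $w_{k+2}\in Y$. Otherwise $w_1\in wRw$ for some $w=uyu$, and we may take $w_0=w$. Then $w_k\in K\cap uRu$, so $w_{k+2}\in w_kRw_kRw_kRw_k\subseteq uKu\subseteq U$.
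\end{proof}

\begin{lma}\label{lma:conductor}
Let $P$ be a prime ideal. If $Q_y\in D$ for some $y\in X\setminus P$, then $J(X)\nsubseteq P$.
\end{lma}
\begin{proof}
Let $G$ be the group generated by $1+X$. For $g\in G$, we have $\alpha_g:=g\otimes g^{-1}\in1+D$. Hence the set $Y:=\{x\in X: Q_z\in D\text{ for all }z\in R_x\}$ is closed. For $u\in X$, we have $Q_{yuy}=Q_yT_uQ_y\in D$ and $R_{yuy}\subseteq yR_uy$. So $yXy\subseteq Y$, and $Y\nsubseteq P$. Since $d(Y)\subseteq D$, Lemma~\ref{lma:closed} gives an ideal $A\nsubseteq P$ with $d([A,A])\subseteq D$.

Proposition~\ref{prp:local}, applied to the ring $A$, gives an ideal $K_0$ of $A$ with $K_0\nsubseteq P$ and $H(K_0)\subseteq D$. Then $K:=AK_0A$ is an ideal of $R$ with the same two properties. As $\alpha_gd(K)=d(K)\alpha_g$, we get $d(K)E(K)\alpha_gd(K)\subseteq D$. For $b\in K$, we have
\[
b\otimes g^{-1}=\lambda_{bg^{-1}}\alpha_g,\qquad g\otimes b=\rho_{gb}\alpha_g.
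\]
Moreover, $G^+$ is a unital subring containing $\g$, so $G^+=R^1$. It follows that $d(K)E_Kd(K)\subseteq D$. By Lemma~\ref{lma:basic}(2), $\Delta E_K^3\Delta\subseteq D$, and so $K^3\subseteq J(X)$.
\end{proof}

The next lemma replaces rescaling. The role of the scalar is played by $xu+ux$, which commutes with both $x$ and $u$.

\begin{lma}\label{lma:two}
Let $x,u\in X$, and set $h:=xu+ux$ and $\gamma:=h+h^2$. Then $\gamma^4$ lies in every prime ideal $P$ containing $J(X)$.
\end{lma}
\begin{proof}
We have $hx=xux=xh$ and $hu=uxu=uh$. The elements
\[
x_1:=(1+u)x(1+u),\quad x_2:=(1+x)u(1+x),\quad x_3:=(1+h)x,\quad x_4:=(1+h)u
\]
have sum zero, and $\mu x_i\in X$ for $\mu\in\ZZ[h]$. With $k:=\sum_iQ_{x_i}$, we get $Q_\mu k=\sum_iT_{\mu x_i}\in D$. Write $\lambda:=\lambda_h$ and $\rho:=\rho_h$. Taking $\mu=1,h,1+h$ shows that $k$, $\lambda\rho k$ and $(\lambda+\rho)k$ lie in $D$. Since
\[
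T_x\lambda\rho+T_{hx}(\lambda+\rho)+T_{h^2x}=Q_{\gamma x},
\]
we obtain $q:=Q_{\gamma x}k\in D$.

Write $q=\sum_ixa_i\otimes b_ix$. Let $z\in X$, and set $y_{ij}:=xa_izb_jx\in xRx$. Then
\[
qT_zq^*=q\lambda_zq^*+(q\lambda_zq^*)^*+\sum_{i,j}y_{ij}\otimes y_{ji}.
\]
Here $q\lambda_zq^*$ is a sum of tensors with both factors in $xRx$. By \eqref{eq:sym}, the right side is therefore congruent modulo $D$ to $Q_y$, where $y:=\sum_iy_{ii}=q(z)\in X$. So $Q_{q(z)}\in D$, and Lemma~\ref{lma:conductor} forces $q(z)\in P$.

We now work in $S:=R/P$, where $q$ vanishes on $X$ and hence on $[S,S]$. Expanding $Q_xk=\sum_ixx_i\otimes x_ix$ gives
\[
q=Q_\gamma\big((\lambda+\rho)(xu\otimes ux)+\lambda(1+\rho)(x\otimes ux)+\rho(1+\lambda)(xu\otimes x)\big).
\]
From $q(xSx)=0$, we see that $\lambda\rho Q_\gamma(\lambda+\rho)$ annihilates $xSx$. So the first of the three summands of $\lambda\rho q$ acts as zero on $S$. The other two are elementary tensors, and Lemma~\ref{lma:prime}(3) shows that $\lambda\rho q$ vanishes on $S$. For $r\in S$, this gives
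\[
0=\lambda\rho q(rx)=(\gamma h^2x)\,r\,(\gamma^2hx).
\]
By primeness, $\gamma^3x=0$. Hence $\gamma^3h=0$, and $\gamma^4=0$.
\end{proof}

The remaining case includes rings such as $M_n(\FF_2)$, which have no useful scalars. There we use idempotents instead.

\begin{lma}\label{lma:F2}
Assume that $[x,u]+[x,u]^2$ has its fourth power in every prime ideal, for all $x,u\in X$. Then $H\subseteq D$.
\end{lma}
\begin{proof}
By \eqref{eq:Hidem}, we have $H=\Delta E_R\Delta$. So it suffices to fix a prime ideal $P$ and to show that $J(X)\nsubseteq P$. Set $S:=R/P$.

Call an element \emph{periodic} if it has finitely many distinct powers. Then one of these powers is idempotent. If $ab$ is periodic, so is $ba$. For $x,u\in X$ and $h=[x,u]$, the element $h+h^2$ is nilpotent, and $(xu)^{n+1}=h^nxu$. Hence $p:=xu$ is periodic, and $p(p+p^2)^4\in P$.

\emph{Step 1: $S$ is a dense ring of operators on an $\FF_2$-vector space, and contains an operator of rank one.}
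Choose $x,u\in X$ with $w:=xux$ nonzero in $S$. Applying the above to $p=(xax)u$ and using $aw=(axu)x$, we see that every $t\in Sw$ satisfies $t^2(t+t^2)^4=0$, that is, $t^6=t^{10}$. By Levitzki's lemma, some idempotent $e=t^8$ is nonzero. The prime ring $eSe\subseteq Sw$ satisfies $t^6=t^{10}$, so its center is $\FF_2$. By Posner's theorem it is some $M_n(\FF_2)$, and $n=1$ since $\FF_4$ violates the identity. Thus $Se$ is a faithful simple module on which $e$ has rank one, and the density theorem applies.

\emph{Step 2: There are $x,u\in X$, of rank one in $S$, with $xu\notin P$ and $ux\in P$.}
Let $X_1$ be the set of rank-one operators in the image of $X$. It contains nonzero elements of the form $xaebx$, and $X_1^+$ is stable under $T_z$ and $Q_z$ for $z\in X$. By Lemma~\ref{lma:prime}(2), $X_1^+$ contains a noncentral Lie ideal $L$.

For $x,y,z\in X_1$, we have $\tr(xyz)=1$ exactly when $xy$, $yz$ and $zx$ are all nonzero. If the relation $xy=0$ were symmetric on $X_1$, we would get $\tr([x,y]z)=0$, and hence
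\[
\tr\big([[L,L],L]S\big)=\tr\big([L,L][L,S]\big)=0.
\]
By density $[[L,L],L]=0$, contrary to Lemma~\ref{lma:prime}(1).

\emph{Step 3: We can arrange that $ux=0$ in $R$.}
We write $\equiv$ for congruence modulo $P$. Every element of $uRu\setminus P$ is congruent to $u$, and likewise for $x$. So we may replace $u$ and $x$ by congruent elements of $uXu$ and $xXx$. Afterwards, all elements of $uR$ and $Rx$ are periodic, because $(u_0zu_0)a$ is a cyclic rearrangement of $z(u_0au_0)$.

Choose $z\in X$ with $uzx\notin P$. Then choose $a,b\in R$ with $uzau\equiv u$ and $xbzx\equiv x$. Let $e=uza'$ and $f=b'zx$ be idempotent powers of $uza$ and $bzx$. The elements $u_1:=eu$ and $x_1:=xf$ of $X$ satisfy
\[
u_1\equiv u,\qquad x_1\equiv x,\qquad u_1za'=e,\qquad b'zx_1=f.
\]
Hence $t:=za'u_1x_1b'z$ lies in $X\cap P$, and $u_1tx_1=eu_1x_1f=u_1x_1$. So $u_2:=(1+t)u_1(1+t)\in X$ satisfies $u_2\equiv u$ and $u_2x_1=0$. We replace $u,x$ by $u_2,x_1$.

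\emph{Step 4.}
Set $y:=xu\notin P$. Using $ux=0$, we compute
\[
y^2=0,\quad 1+y=\big((1+x)(1+u)\big)^2,\quad T_yT_x=x\otimes y+y\otimes x,\quad T_uT_yT_x=Q_y.
\]
Thus $T_y,Q_y\in D$. The same holds for each element of $R_y$, since $R_y\subseteq R_xu$ and $uR_x=0$. Consequently $y$ belongs to
\[
X':=\{v\in N_2(R): T_z\in D\text{ for all }z\in R_v\}.
\]
This set is admissible and contains $X$, and $D(X')=D$. Lemma~\ref{lma:conductor} for $X'$ gives $J(X)=J(X')\nsubseteq P$.
\end{proof}

\begin{prp}\label{prp:char2}
If $R$ is ample, $2R=0$, and $X$ is admissible, then $H\subseteq D(X)$.
\end{prp}
\begin{proof}
Set $J:=J(X)$. Prime ideals containing $J^2$ contain $J$. By Lemma~\ref{lma:two}, we can therefore apply Lemma~\ref{lma:F2} to $R/J^2$. So each element of $H$ differs from an element of $D$ by some $\alpha\in E_{J^2}\cap\Delta E\cap E\Delta$. By Lemma~\ref{lma:basic}(3), $\alpha\in\Delta E_J\cap E_J\Delta$. Hence $H=H^2\subseteq D+\Delta E_J\Delta\subseteq D$.
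\end{proof}

\section{Invariant additive subgroups}

In this section, we pass to arbitrary characteristic and prove Theorems~\ref{thmA} and~\ref{thmC}.

\begin{thm}\label{thm:main}
Let $R$ be a ring in which each proper ideal lies in a non-exceptional prime ideal, and let $X$ be admissible. Then $d(\g)\subseteq D(X)$.
\end{thm}
\begin{proof}
The assumption implies that $R=R^2$ and that $R/2R$ is ample. Since $2d(x)=T_x-T_{-x}$, we have $2d(\g)\subseteq D$. Proposition~\ref{prp:local} thus gives a large ideal $K$ with $2^{24}H(K)\subseteq D$. Replacing $K$ by $RKR$, we may assume that $K=RK$. As $K$ is large, we have $K+2R=R$.

We claim that $\bar K:=K/2K$ is ample. From $K=(K+2R)K$ we get $\bar K=\bar K^2$. The ideal $Z:=(K\cap2R)/2K$ annihilates $\bar K$, and $\bar K/Z\cong R/2R$. If $I$ is a proper ideal of $\bar K$, then so is $I+Z$, because $(I+Z)^2\subseteq I$. The claim follows.

Next, we show that the image $\bar X$ of $X\cap K$ in $\bar K$ is admissible. It is clearly closed. The subgroup $(X\cap K)^+$ is stable under $T_x$ and $Q_x$ for $x\in X$, so $\bar X^+$ is a $[\bar K,\bar K]$-submodule. Suppose that it is not fully noncentral. Prime ideals of $\bar K$ contain $Z$, so $X\cap K$ lies in a prime ideal $P\supseteq2R$ of $R$. Then $xKx\subseteq P$ for all $x\in X$, whence $\g\subseteq X^+\subseteq P$. This is impossible since $P$ is ample. Theorem~\ref{thm:GLT}(2) now gives $[\bar K,\bar K]\subseteq\bar X^+$.

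By Proposition~\ref{prp:char2}, $H(\bar K)\subseteq D(\bar X)$. Apply Lemma~\ref{lma:mod2} to the ring $K$ and the subring of $E(K)$ generated by $\{T_x:x\in X\cap K\}$. We get
\[
d([K,K])\subseteq H(K)\subseteq D+2^{24}H(K)\subseteq D.
\]
Since $\g=[K,K]+2\g$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set $X=N_2(R)$ is admissible, and (2) means that $D(X)V\subseteq V$. So (2) implies (5) by Theorem~\ref{thm:main}. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4)$\Rightarrow$(5) are trivial, and (3) implies (1) because $gvg^{-1}-v=[g,vg^{-1}]$. If $V$ is fully noncentral, then (5) implies (3) by Theorem~\ref{thm:GLT}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{eq:HV}, each of (2) and (3) is equivalent to $HV\subseteq V$. By Theorem~\ref{thm:Lie}, so is (1). If $x=yz$ and $zy=0$, then $d(x)=[d(y),d(z)]$ and $Q_x=d(y)\rho_xd(z)$. Thus $T_x\in H$, and (2) implies (4). Finally, if $\g\subseteq N_2(R)^+$, then $FN_2(R)$ is admissible by Theorem~\ref{thm:GLT}(3). So (4) implies (1) by Theorem~\ref{thm:main}.
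\end{proof}

\section{Necessity of the assumptions}\label{sec:sharp}

In this section, we test the hypotheses of the main results. We first show that the assumption on commutators in Theorem~\ref{thmA} is forced by the conclusion, as soon as fully noncentral subgroups exist.

\begin{prp}
Let $R$ be a ring in which $[R,R]$ is full and each proper ideal lies in a non-exceptional prime ideal. The following are equivalent:
\begin{enumerate}
\item Each commutator is a sum of square-zero elements.
\item Each fully noncentral subgroup satisfying Theorem~\ref{thmA}(2) contains $[R,R]$.
\end{enumerate}
\end{prp}
\begin{proof}
Theorem~\ref{thmA} shows that (1) implies (2). Assume (2). If $N_2(R)$ is full, then $N_2(R)^+$ is fully noncentral and invariant, and (1) follows.

Otherwise $N_2(R)$ lies in a proper ideal $P$. Choose an additive map $\chi\colon R\to\mathbb Q/\ZZ$ with $\chi(P)=0$ and $\chi(\g)\neq0$. Then $V:=\ker\chi$ satisfies Theorem~\ref{thmA}(2). Modulo $V$, any two elements of $R$ are multiples of a single element. So every quotient ring in which $V$ is central is commutative, hence zero. Thus $V$ is fully noncentral, contradicting (2).
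\end{proof}

\begin{exa}
Exceptional quotients must be excluded in Theorem~\ref{thmA}. In $R=M_2(\FF_2)$, commutators are sums of square-zero elements. The subfield $\FF_4$ is fully noncentral and invariant under all inner automorphisms. It contains $v=e_{12}+e_{21}+e_{22}$ but not $[e_{12},v]=1+e_{12}$, so it is not an $[R,R]$-submodule.
\end{exa}

\begin{exa}
Theorem~\ref{thmC} fails if `ample' is weakened to `non-exceptional'. Let $A:=\mathbb C\oplus\mathbb C\eta$, where $\eta^2=0$ and $\eta z=\bar z\eta$. The real algebra $R:=M_2(A)$ satisfies the hypotheses of Theorems~\ref{thmA} and~\ref{thmD}. Set $\omega:=e_{12}-e_{21}$ and
\[
V:=\{m\eta: m\in M_2(\mathbb C),\ m\omega\text{ is hermitian}\}.
\]
For $g\in\mathrm{SL}_2(\mathbb C)$ and $a\in\mathfrak{sl}_2(\mathbb C)$, we have
\[
(gm\bar g^{-1})\omega=g(m\omega)\bar g^{\,t},\qquad (am-m\bar a)\omega=a(m\omega)+(m\omega)\bar a^{\,t}.
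\]
So $V$ satisfies (1) and (4) of Theorem~\ref{thmC}. However, $I=M_2(\mathbb C)\eta$, and $[i,m\eta]=2im\eta$ shows that $[R,I]=I\nsubseteq V$.
\end{exa}

\begin{exa}
The condition `$V$ is a Lie ideal' cannot be added to Theorem~\ref{thmC}. Let $A$ be the free unital $\mathbb Q$-algebra on $a,b$ modulo the words of length three. Set $R:=M_3(A)$ and $J:=M_3(\mathbb Q[a,b])$. Then $V:=[R,J]+\mathbb Qb1$ is related to $J$. It does not contain $[ae_{11},b1]=[a,b]e_{11}$, since the elements of $[R,J]$ have trace zero.
\end{exa}

\end{document}
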